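# Spectral clustering works: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Sun and Zanetti proved that $k$-means on the spectral embedding approximately recovers every cluster of a well-clustered graph. We prove this from scratch with one triangle inequality and one majority vote. The proof gives the best known bound, with smaller constants, and yields their structure theorem along the way. We also give a short proof of their nearly-linear time theorem, under a weaker gap assumption.

## 1. Results and previous work

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges, adjacency matrix $W$, and degrees $d_u>0$ forming the diagonal matrix $D$. For $X\subseteq V$, let $\partial X$ be the set of edges leaving $X$, and put
$$\operatorname{vol}(X)=\sum_{u\in X}d_u,\qquad \phi(X)=\frac{|\partial X|}{\operatorname{vol}(X)}.$$

Functions on $V$ carry the inner product $\langle f,g\rangle=\sum_u d_uf(u)g(u)$. Orthogonality, adjoints and the Frobenius norm $\|M\|_F^2=\operatorname{tr}(M^*M)$ all refer to it. The operator $L=I-D^{-1}W$ is self-adjoint, with
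$$\langle f,Lf\rangle=\sum_{uv\in E}(f(u)-f(v))^2 .$$
Its eigenvalues $0=\lambda_1\le\dots\le\lambda_n\le2$ are those of the normalized Laplacian. Let $f_1,\dots,f_n$ be corresponding orthonormal eigenfunctions. Fix $k<n$ with $\lambda_{k+1}>0$.

A *partition* always has $k$ nonempty parts. Put
$$\rho(k)=\min_{S}\max_i\phi(S_i),\qquad \Upsilon=\lambda_{k+1}/\rho(k),$$
and call a partition $S$ *optimal* if it attains $\rho(k)$. Spectral clustering maps $u$ to $F(u)=(f_1(u),\dots,f_k(u))$ and approximately minimizes
$$\operatorname{cost}(A)=\min_{c_1,\dots,c_k\in\mathbb R^k}\sum_i\sum_{u\in A_i}d_u\,|F(u)-c_i|^2 .$$
These are exactly the embedding and objective of [PSZ, §4]. A partition is *$\alpha$-approximate* if its cost is at most $\alpha$ times the minimum.

### The main theorem

**Theorem 1.** *Let $S$ be any partition and let $\delta=\sum_i\phi(S_i)/\lambda_{k+1}$. Then $\operatorname{cost}(S)\le\delta$.*

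*Suppose that $\alpha\ge1$ and $8\alpha\delta<1$. Let $A$ be a partition with $\operatorname{cost}(A)\le\alpha\delta$, for example any $\alpha$-approximate partition. After renumbering its parts, the errors $\varepsilon_i=\operatorname{vol}(A_i\triangle S_i)/\operatorname{vol}(S_i)$ satisfy*
$$\sum_i\varepsilon_i\le 8\alpha\delta\qquad\text{and}\qquad \phi(A_i)\le\phi(S_i)+2\varepsilon_i\quad\text{for every } i.$$

For optimal $S$ we have $\delta\le k/\Upsilon$. So Theorem 1 contains the main theorem of Peng, Sun and Zanetti [PSZ, Theorem 1.2], which states that
$$\varepsilon_i=O(\alpha k^3/\Upsilon),\qquad \phi(A_i)\le1.1\,\phi(S_i)+O(\alpha k^3/\Upsilon).$$
Their hypothesis is written $\Upsilon=\Omega(k^3)$, and their proof needs the implied constant to be proportional to $\alpha$. Section 3 shows that the constant must depend on $\alpha$.

| Source | Gap assumed | Error bound |
|---|---|---|
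| Peng–Sun–Zanetti [PSZ] | $\Upsilon=\Omega_\alpha(k^3)$ | $\max_i\varepsilon_i=O(\alpha k^3/\Upsilon)$ |
| Kolev–Mehlhorn [KM] | $\Upsilon=\Omega_\alpha(k^3)$ | $\max_i\varepsilon_i=O(\alpha k^2/\Upsilon)$ |
| Mizutani [Miz] | $\Upsilon\ge300\alpha k$ | $\max_i\varepsilon_i\le200\alpha k/\Upsilon$ |
| Theorem 1 | $\Upsilon>8\alpha k$ | $\sum_i\varepsilon_i\le8\alpha k/\Upsilon$ |

Like Theorem 1, [KM] and [Miz] allow average conductance in place of the maximum. Macgregor and Sun [MS] bound the total misclassified volume under a gap independent of $k$, provided the clusters are almost balanced. We recover that result in Section 3. Tyler and Zanetti [TZ] extend the underlying structure theorem to other matrices and spectra.

### What is simpler

The simplest previous proofs we know are those of [Miz] and [MS]. Both follow the plan of [PSZ]:

1. Show that the eigenvectors are close to combinations of the cluster indicators.
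2. Construct a centre in $\mathbb R^k$ for each cluster.
3. Show that the centres are far apart, at a scale set by the smaller cluster.
4. Show that if no matching of $A$ to $S$ is good, then parts of $A$ straddle two clusters, and deduce that the cost is large.

We keep step 1, in the short form given in [MS]. Steps 2–4 are replaced by the triangle inequality for three projections and a majority vote (Lemma 3). There are no cluster centres to construct or separate, and no case analysis.

The projection viewpoint has a history. Bach and Jordan [BJ] observed that the $k$-means cost is a squared distance between projections; see also [CW]. Meilă [Me1, Me2] compared good clusterings through their distance to an eigenspace, and related projection distance to total misclassification. Sinop [Sin] related the operator-norm distance between partitions to their per-cluster error. Lemma 3 is a Frobenius-norm counterpart of Sinop's result. Our contribution is its few-line proof and the resulting complete argument.

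### The nearly-linear time theorem

**Theorem 2.** *There are a constant $C$ and a randomized $\tilde O(m)$-time algorithm with the following property. Let $G$ be unweighted with $\Upsilon\ge Ck^3\log^5n$, and let $S$ be optimal. Given only $G$ and $k$, the algorithm returns with probability at least $2/3$ a partition $A$ such that, after renumbering,*
$$\sum_i\varepsilon_i=O(k^3\log^5 n/\Upsilon),\qquad \phi(A_i)\le\phi(S_i)+2\varepsilon_i .$$

This contains [PSZ, Theorem 1.3], which assumes $\Upsilon=\tilde\Omega(k^5)$ and $k=\omega(\log n)$, and obtains error $\tilde O(k^4/\Upsilon)$ with constant probability. Our algorithm needs no seeding, nearest-neighbour structure or $k$-means routine. The simple algorithm of Macgregor [Mac] calls $k$-means, and its analysis assumes balanced clusters and $\lambda_{k+1}=\Omega(1)$.

## 2. Proof of Theorem 1

Let $Q,R$ be orthogonal projections of rank $k$, and let $q_1,\dots,q_k$ be an orthonormal basis of the range of $Q$. Expanding the squares gives
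$$\sum_i\|q_i-Rq_i\|^2=k-\operatorname{tr}(QR)=\tfrac12\|Q-R\|_F^2. \tag{1}$$

Let $P$ be the orthogonal projection onto the span of $f_1,\dots,f_k$. For a partition $A$, let $P_A$ replace a function by its degree-weighted mean on each part. This is also an orthogonal projection of rank $k$. Write $s_i=\operatorname{vol}(S_i)$. The functions $g_i=\mathbf 1_{S_i}/\sqrt{s_i}$ form an orthonormal basis of the range of $P_S$, and $\langle g_i,Lg_i\rangle=\phi(S_i)$.

**Lemma 3 (majority vote).** *If $\|P_A-P_S\|_F^2<1$, then after renumbering, $\sum_i\varepsilon_i\le\|P_A-P_S\|_F^2$.*

*Proof.* Let $T_i$ be the union of the parts of $A$ that have more than half of their volume in $S_i$. Consider a part of volume $a$, a fraction $p$ of which lies in $S_i$. It contributes $a\min(p,1-p)$ to $\operatorname{vol}(T_i\triangle S_i)$, and $ap(1-p)$ to $\|\mathbf 1_{S_i}-P_A\mathbf 1_{S_i}\|^2$. Since $\min(p,1-p)\le2p(1-p)$, identity (1) gives
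$$\sum_i\frac{\operatorname{vol}(T_i\triangle S_i)}{s_i}\le2\sum_i\|g_i-P_Ag_i\|^2=\|P_A-P_S\|_F^2. \tag{2}$$
An empty $T_i$ would contribute $1$ to the left side, so no $T_i$ is empty. The $k$ sets $T_i$ are disjoint and $A$ has only $k$ parts. Hence each $T_i$ is a single part, which we name $A_i$. ∎

*Proof of Theorem 1.* The best centre for a part is its weighted mean. So by (1), every partition $A$ satisfies
$$\operatorname{cost}(A)=\sum_{j\le k}\|f_j-P_Af_j\|^2=\tfrac12\|P-P_A\|_F^2. \tag{3}$$
Since $L\succeq\lambda_{k+1}(I-P)$, we have
$$\|g_i-Pg_i\|^2\le\phi(S_i)/\lambda_{k+1}. \tag{4}$$
Summing (4) and using (1) gives $\operatorname{cost}(S)=\frac12\|P-P_S\|_F^2\le\delta$.

If $\operatorname{cost}(A)\le\alpha\delta$, the triangle inequality now gives
$$\|P_A-P_S\|_F^2\le\big(\sqrt{2\alpha\delta}+\sqrt{2\delta}\big)^2\le8\alpha\delta. \tag{5}$$
Lemma 3 yields $\sum_i\varepsilon_i\le8\alpha\delta$.

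Finally, moving a vertex $u$ into or out of a set changes both its volume and its boundary size by at most $d_u$. As $\phi(A_i)\le1$,
$$\phi(A_i)\,s_i\le\phi(A_i)\big(\operatorname{vol}(A_i)+\varepsilon_is_i\big)\le|\partial A_i|+\varepsilon_is_i\le|\partial S_i|+2\varepsilon_is_i .$$
Divide by $s_i$. ∎

This completes the proof of the main theorem. It applies without change to graphs with nonnegative edge weights.

## 3. Complements

In this section $S$ is optimal.

**The structure theorem.** Inequality (4) gives $\|g_i-Pg_i\|^2\le1/\Upsilon$. The bound $\operatorname{cost}(S)\le\delta$ gives $\sum_{j\le k}\|f_j-P_Sf_j\|^2\le k/\Upsilon$. These imply the two parts of [PSZ, Theorem 1.1], and are the stronger form of it due to [MS].

**The balanced case.** Inequalities (2) and (5) do not use the hypothesis $8\alpha\delta<1$. Drop it, and suppose that $e$ of the sets $T_i$ are empty. By counting parts, at most $e$ of the $T_i$ contain two or more parts.

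Set $A_i=T_i$ whenever $T_i$ is a single part, and number the other parts arbitrarily. By (2) and (5), the indices of the first kind have $\sum\varepsilon_i\le8\alpha\delta-e$. In particular $e\le 8\alpha\delta$. There are at most $2e$ other indices, so
$$\sum_i\operatorname{vol}(A_i\triangle S_i)=2\sum_i\operatorname{vol}(S_i\setminus A_i)\le2(8\alpha\delta+e)\max_is_i\le32\alpha\delta\max_is_i .$$
If all $s_i\le2\operatorname{vol}(V)/k$, this is at most $64\alpha\operatorname{vol}(V)/\Upsilon$. This is [MS, Theorem 2], with $64\alpha$ in place of $2176(1+\alpha)$.

**The gap must depend on $\alpha$.** The proof in [PSZ] sets $\varepsilon=2\cdot10^5\alpha k^3/\Upsilon$ and needs $\varepsilon<1/2$, which is more restrictive than our hypothesis. When $8\alpha\delta\ge1$, the conductance bound $\phi(A_i)\le\phi(S_i)+16\alpha\delta$ holds trivially. The volume bound, however, can fail if $\alpha$ is unrestricted.

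Take $k=3$ and fix any $a\ge3$. Let $G$ be the disjoint union of a clique $K_N$ and a barbell, namely two copies of $K_a$ joined by one edge. Let $N\to\infty$.

- Every function summing to zero on each of the three cliques has Rayleigh quotient at least $1$. Hence $\lambda_4\ge1$ and $\Upsilon\ge a^2-a$.
- The function $f_3$ is supported on the barbell and does not depend on $N$, and $0<\lambda_3<2/(a^2-a)$. The eigenvalue equation and orthogonality to constants show that it takes four distinct values $\pm x,\pm cx$ there, where $c=1-(a-1)\lambda_3$.
- Every partition therefore has cost between some $\kappa(a)>0$ and $3$. So every partition is $\alpha$-approximate for $\alpha=3/\kappa(a)$.
- For large $N$, splitting $K_N$ creates a part of conductance at least $1/4$. So an optimal $S$ has a part inside the barbell.

If $A$ splits $K_N$ into thirds, then $\max_i\varepsilon_i\to\infty$ under every numbering, while $\alpha k^3/\Upsilon$ stays bounded.

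## 4. Proof of Theorem 2

We smooth random vectors, as in [PSZ], and group vertices by the resulting signs, as in Charikar's hashing scheme [Ch]. As in [PSZ], running time counts operations on real numbers.

### Two standard tools

Let $r=\lceil100\ln n\rceil$. For $x:V\to\mathbb R^r$, put $\|x\|^2=\sum_ud_u|x(u)|^2$, and let operators act on each coordinate separately. A *probe* is a random $\xi:V\to\mathbb R^r$ with independent entries $\xi_\ell(u)\sim N(0,1/(rd_u))$.

**Gaussian concentration** ([LM, Lemma 1], with deviation parameter $r/16$). For each fixed operator $M$, with probability at least $1-2e^{-r/16}\ge1-2n^{-6}$,
$$\tfrac12\|M\|_F^2\le\|M\xi\|^2\le2\|M\|_F^2. \tag{6}$$

**Linear solvers** [ST]. Let $Z$ be symmetric, positive definite and diagonally dominant, with $O(m)$ nonzero entries. Then $Z^{-1}b$ can be computed to relative error $\zeta$ in the norm $(x^{\mathsf T}Zx)^{1/2}$ in expected time $\tilde O(m\log(1/\zeta))$.

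Put $H_t=(I+tL)^{-r}$ for $1\le t\le2n^2$. Applying the contraction $(I+tL)^{-1}$ means solving a system in $Z=D+t(D-W)$, and $D\preceq Z\preceq9n^2D$. With $\zeta=n^{-20}$, each solve has relative error at most $3n^{-19}$ in our norm. By (6) with $M=I$, we may assume $\|\xi\|^2\le2n$. So for large $n$, $r^2$ solves compute $H_t\xi$ to within $n^{-10}$.

### The algorithm

If $G$ has exactly $k$ components, return them. Otherwise draw independent probes $\xi,\xi'$ and a uniform $\theta\in[0,1]$. The *label* of a nonzero $x\in\mathbb R^r$ consists of the signs of its coordinates and the integer $\lfloor\theta+\log_2|x|\rfloor$. The zero vector has a label of its own.

For each power of two $t\in[1,2n^2]$:

1. Compute $y=H_t\xi$ and sort the vertices into buckets by the label of $y(u)$. Skip this $t$ if there are fewer than $k$ buckets.
2. Keep the $k$ buckets of largest *mass* $\sum_{u\in\text{bucket}} d_u|y(u)|^2$. Add all other vertices to the kept bucket of largest volume. Call the resulting partition $A^t$.
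3. Give $A^t$ the score $\|H_t\xi'-P_{A^t}\xi'\|$.

Return the partition with the smallest score.

The expected time is $\tilde O(m)$. Stopping at $100$ times this bound adds at most $0.01$ to the failure probability.

### Analysis

Since $\lambda_{k+1}>0$, we have $\rho(k)=0$ exactly when $G$ has $k$ components, and then the algorithm returns $S$. Otherwise $\rho(k)\ge n^{-2}$. It follows that $n^{-2}\le\lambda_{k+1}\le2$ and $1/(2n^2)\le\delta\le k/\Upsilon$. Also $\Upsilon\le2n^2$, so taking $C$ large forces $n$ to be large.

We use (6) for only $O(n)$ operators, each independent of the probe it is applied to. We assume that it holds for all of them.

**Step 1: some $H_t$ is close to $P_S$.** One of the values tried satisfies $1\le t\lambda_{k+1}\le2$. Fix this $t$. Then $\operatorname{tr}H_t^2\le k+n4^{-r}$. Bernoulli's inequality gives $H_t\succeq I-rtL$. Therefore
$$\|H_t-P_S\|_F^2=\operatorname{tr}H_t^2+k-2\sum_i\langle g_i,H_tg_i\rangle\le n4^{-r}+2rt\sum_i\phi(S_i)\le5r\delta. \tag{7}$$
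Let $z=P_S\xi$. By (6), the computed $y$ satisfies $\|y-z\|\le\sqrt{10r\delta}+n^{-10}$. Put $\eta=1/(kr^2)$. For large $C$,
$$\beta:=4\|y-z\|^2/\eta^2=O(k^2r^5\delta)\quad\text{and}\quad\beta\le1/32 .$$

**Step 2: the labels of $z$ are distinct and stable.** On $S_i$, the function $z$ equals a constant vector $z_i$. The coordinates of these vectors are independent, and those of $z_i$ have law $N(0,1/(rs_i))$. Applying (6) to the projection onto $g_i$ gives $\frac12\le s_i|z_i|^2\le2$. We exclude three further events.

- Two of the $z_i$ have the same signs. This has probability at most $k^22^{-r}$.
- Some coordinate of some $z_i$ has absolute value at most $\eta\sqrt{2/s_i}$. The standard Gaussian density is below $1/2$, so this has probability at most $kr\eta\sqrt{2r}=\sqrt{2/r}$.
- For some $i$, the integer $\lfloor\theta+\log_2 h\rfloor$ is not constant over $h\in[(1-\eta)|z_i|,(1+\eta)|z_i|]$. This has probability at most $4k\eta=4/r^2$.

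Together with the earlier failure probabilities, these sum to less than $1/3$. Outside these events the $z_i$ have distinct labels, and every point within distance $\eta|z_i|$ of $z_i$ has the label of $z_i$.

**Step 3: $A^t$ is close to $S$.** Call $u$ *bad* if $y(u)$ and $z(u)$ have different labels. A bad vertex has $|y(u)-z(u)|>\eta|z(u)|$, so both $|y(u)|$ and $|z(u)|$ are at most $2|y(u)-z(u)|/\eta$. Hence
$$\sum_{u\text{ bad}}d_u\max\big(|y(u)|,|z(u)|\big)^2\le\beta .$$

Let $B_i$ be the bucket with the label of $z_i$. Every vertex of $B_i\triangle S_i$ is bad. On $S_i$ we have $|z(u)|^2\ge1/(2s_i)$. On $B_i$ we have $|y(u)|^2\ge|z_i|^2/4\ge1/(8s_i)$. Therefore
$$\sum_i\frac{\operatorname{vol}(S_i\setminus B_i)}{s_i}\le2\beta,\qquad\sum_i\frac{\operatorname{vol}(B_i\setminus S_i)}{s_i}\le8\beta .$$

In particular $\frac{15}{16}s_i\le\operatorname{vol}(B_i)\le\frac54s_i$, so $B_i$ has mass more than $1/16$. Every other bucket contains only bad vertices, so it has mass at most $\beta\le1/32$. The algorithm thus keeps exactly $B_1,\dots,B_k$.

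The leftover vertices lie in $\bigcup_i(S_i\setminus B_i)$, so their volume is at most $2\beta\max_is_i$. They join the largest kept bucket $B_j$, which has $s_j\ge\frac12\max_is_i$. Hence $\sum_i\operatorname{vol}(A^t_i\triangle S_i)/s_i\le14\beta$. Since $\mathbf 1_{A_i^t}$ lies in the range of $P_{A^t}$, identity (1) gives
$$\|P_{A^t}-P_S\|_F^2\le2\sum_i\frac{\|\mathbf 1_{S_i}-\mathbf 1_{A^t_i}\|^2}{s_i}\le28\beta. \tag{8}$$

**Step 4: the returned partition has small cost.** Suppose the algorithm returns $A=A^\tau$. Its score is at most that of $A^t$. By (6) for the probe $\xi'$, followed by (7) and (8),
$$\|H_\tau-P_A\|_F\le2\|H_t-P_{A^t}\|_F+O(n^{-10})=O\big(\sqrt{k^2r^5\delta}\big).$$

Among orthogonal projections $Q$ of rank $k$, the projection $P$ is nearest to $H_\tau$. Indeed,
$$\|H_\tau-Q\|_F^2=\operatorname{tr}H_\tau^2+k-2\sum_j(1+\tau\lambda_j)^{-r}\|Qf_j\|^2 ,$$
and the weights $\|Qf_j\|^2$ lie in $[0,1]$ and sum to $k$. So the triangle inequality gives $\|P-P_A\|_F\le2\|H_\tau-P_A\|_F$.

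By (3), $\operatorname{cost}(A)\le\alpha\delta$ with $\alpha=O(k^2r^5)$. For large $C$ we have $8\alpha\delta<1$, and Theorem 1 finishes the proof. ∎
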